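\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Quasi-bi-Hamiltonian systems, Veronese webs and Liouville tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We solve the quasi-bi-Hamiltonian equation with an arbitrary integrating factor in terms of Veronese webs. From this we derive a necessary and sufficient condition, on the action variables, for an analytic integrable system to have such a formulation adapted to its Liouville tori. It follows that every analytic integrable system with two degrees of freedom has a formulation of Pfaffian type near each regular torus. With three or more degrees of freedom, an open dense set of integrable Hamiltonians has no formulation with a maximal Nijenhuis tensor, whatever the factor.
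\end{abstract}

\section{Introduction}\label{sec:intro}

A Hamiltonian vector field is quasi-bi-Hamiltonian (QBH) when a multiple of it is Hamiltonian for a second, compatible Poisson tensor \cite{BCRR}. The best understood case is the Pfaffian one, in which the multiplier is the product of the eigenvalues of the Nijenhuis tensor. Morosi and Tondo \cite{MT} solved the QBH equation in this case and obtained separation variables. In \cite{TM} they found Pfaffian formulations for four systems (among them those of Kepler--Lagrange and Euler, with two degrees of freedom), and observed that a general scheme was missing.

The link with separability has since been much developed \cite{Bl,IMM,CST,CS,FP}. Less is known about which integrable systems possess a second tensor. Near a Liouville torus, a bi-Hamiltonian formulation imposes a strong condition on the Hamiltonian \cite{Br,Fe}, which holds only on a meagre set \cite{BB}. A QBH formulation always exists for two degrees of freedom \cite{BCRR}, but its factor is a constant of motion, unlike those in the examples of \cite{TM}. The Pfaffian factor and compact level sets are also the subject of \cite{BBR1,BBR2}, which we could not consult.

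Our results, for $n$ degrees of freedom, are the following.
\begin{itemize}
\item[i)] With an arbitrary factor, the general solution of the QBH equation is given by a Veronese web and $n$ functions of two variables (Theorem \ref{th:gen}).
\item[ii)] An analytic integrable system has a QBH formulation adapted to its tori if and only if its actions solve a linear system attached to a Veronese web. In the Pfaffian case this system says that their Hessians are Hankel matrices (Theorem \ref{th:crit}).
\item[iii)] For $n=2$, \emph{every} analytic integrable system has a Pfaffian formulation with a maximal Nijenhuis tensor near each regular torus, and the second Hamiltonian can be prescribed (Theorem \ref{th:two}).
\item[iv)] For $n\ge3$ the theorem of \cite{BCRR} fails: for an open dense set of Hamiltonians, every QBH formulation near a torus is degenerate (Theorem \ref{th:three}).
\end{itemize}
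Sect.~\ref{sec:webs} contains the definitions and the local theory, Sect.~\ref{sec:tori} the criterion ii), and Sect.~\ref{sec:app} the results iii) and iv).

\section{Quasi-bi-Hamiltonian systems and Veronese webs}\label{sec:webs}

Let $P_0,P_1$ be compatible Poisson tensors on a manifold $M$ of dimension $2n\ge4$. We suppose that $P_0$ comes from a symplectic form $\omega$, and put $N=P_1P_0^{-1}$. We use these standard facts \cite{KM,FP,BKM}.
\begin{itemize}
\item The two-forms $\omega(N^k\cdot,\cdot)$ are closed, and $N$ is a Nijenhuis tensor:
\[
[Nu,Nv]=N[u,v]_N,\qquad [u,v]_N:=[Nu,v]+[u,Nv]-N[u,v].
\]
\item One has $\det(\lambda-N)=\Delta(\lambda)^2$, where $\Delta(\lambda)=\lambda^n+c_1\lambda^{n-1}+\dots+c_n$ is the ratio of the Pfaffians of $\lambda P_0-P_1$ and $P_0$. The operator $\Delta(\lambda)(\lambda-N^*)^{-1}$ is polynomial in $\lambda$. The identity $L^*d\det L=\det L\;d\,\mathrm{tr}L$, valid for any Nijenhuis tensor $L$, gives
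\begin{equation}\label{eq:trace}
(N^*-\lambda)\,d\Delta(\lambda)=-\Delta(\lambda)\,dc_1 .
\end{equation}
\item $N$ is called \emph{maximal} if the roots $\lambda_i$ of $\Delta$ are real and distinct, with independent differentials. Then there are local canonical coordinates $(\lambda_i,\mu_i)$, called Darboux--Nijenhuis coordinates, such that $d\lambda_i$ and $d\mu_i$ span the $\lambda_i$-eigenspace of $N^*$.
\end{itemize}
A \emph{QBH formulation} of $X=P_0\,dH$ consists of $P_1$ and two functions $K,\rho$, with $\rho\neq0$ on a dense set, such that
\begin{equation}\label{eq:QBH}
P_1\,dK=\rho X,\qquad\text{that is,}\qquad N^*dK=\rho\,dH .
\end{equation}
It is \emph{Pfaffian} if $\rho=\Pi:=(-1)^nc_n=\prod_i\lambda_i$. We call it \emph{cyclic} if $X,NX,\dots,N^{n-1}X$ are everywhere independent.

\subsection{Veronese webs}

A Veronese web \cite{GZ} on an $n$-dimensional manifold $B$ is given by a coframe $\alpha_1,\dots,\alpha_n$ such that
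\[
\alpha(\lambda)=\lambda^{n-1}\alpha_1+\dots+\alpha_n
\qquad\text{satisfies}\qquad \alpha(\lambda)\wedge d\alpha(\lambda)=0
\]
for all $\lambda$. It defines foliations $\mathcal F_\lambda$ tangent to $\ker\alpha(\lambda)$, with $\mathcal F_\infty$ tangent to $\ker\alpha_1$. We always normalize $\alpha_1=dH$ for a function $H$. We write $\phi(\lambda,b)$, $b\in B$, for a local first integral of $\mathcal F_\lambda$ that depends smoothly on $\lambda$ and has $d_b\phi\ne0$.

Let $E_1,\dots,E_n$ be the dual frame and $D=\ker dH$. Define $J:D\to TB$ by $JE_{k+1}=E_k$, so that
\[
\ker\alpha(\lambda)=(J-\lambda)D .
\]
This is the partial Nijenhuis operator of the web \cite{Tu,KP}. We call a function $G$ \emph{harmonic} if the one-form $dG\circ J$ is closed on the level sets of $H$. This is a linear condition, and it is empty for $n=2$.

If $\alpha_k=dh_k$ for all $k$, then $G$ is harmonic if and only if
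\begin{equation}\label{eq:Hankel}
\frac{\partial^2G}{\partial h_{j+1}\,\partial h_{k}}=\frac{\partial^2G}{\partial h_{j}\,\partial h_{k+1}}\qquad(1\le j,k\le n-1),
\end{equation}
that is, if its Hessian is a Hankel matrix.

\begin{lemma}\label{lem:harm}
The first integrals of each $\mathcal F_\lambda$ are harmonic. If $G$ is harmonic, the one-form $\eta_\lambda$ defined on the leaves of $\mathcal F_\lambda$ by
\[
\eta_\lambda\big((J-\lambda)u\big)=dG(u),\qquad u\in D,
\]
is closed.
\end{lemma}

\begin{proof}
A first integral $G$ of $\mathcal F_\lambda$ satisfies $dG\circ J=\lambda\,dG|_D$, which gives the first claim. For sections $u,v$ of $D$ put $w=[Ju,v]+[u,Jv]-J[u,v]$. Then
\[
[(J-\lambda)u,(J-\lambda)v]=[Ju,Jv]-\lambda w-\lambda(J-\lambda)[u,v],
\]
so $\alpha(\lambda)$ annihilates $[Ju,Jv]-\lambda w$ for all $\lambda$. The coefficient of $\lambda^n$ shows that $w\in D$. Hence every $\alpha(\lambda)$ annihilates $[Ju,Jv]-Jw$, which must vanish. The bracket above is therefore $(J-\lambda)(w-\lambda[u,v])$, and
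\[
d\eta_\lambda\big((J-\lambda)u,(J-\lambda)v\big)=(Ju)(vG)-(Jv)(uG)-wG=-d(dG\circ J)(u,v).\qedhere
\]
\end{proof}

\subsection{The web of a QBH system}

Given a QBH formulation, define one-forms $\alpha_k$ on $M$ by
\begin{equation}\label{eq:alpha}
\alpha(\lambda)=\sum_{k=1}^n\lambda^{n-k}\alpha_k:=\Delta(\lambda)(\lambda-N^*)^{-1}dH .
\end{equation}
Comparing coefficients, we get
\begin{equation}\label{eq:rec}
\alpha_1=dH,\qquad N^*\alpha_k=\alpha_{k+1}-c_k\,dH,\qquad\alpha_{n+1}=0 .
\end{equation}
The next statement needs no assumption on the spectrum of $N$. Its Pfaffian part is known \cite{Bl,IMM,CST}, and the integrability of $\alpha(\lambda)$ is a variant of \cite[Sect.~2]{KP}.

\begin{proposition}\label{prop:web}
One has $\alpha(\lambda)\wedge d\alpha(\lambda)=0$. In the Pfaffian case all the $\alpha_k$ are closed. In the cyclic case the fields $N^kX$ span a Lagrangian foliation, and the $\alpha_k$ are pulled back from a Veronese web on its local leaf space.
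\end{proposition}

\begin{proof}
For a $(1,1)$-tensor $L$ and a one-form $\gamma$ put
\[
d_L\gamma(u,v)=(Lu)\gamma(v)-(Lv)\gamma(u)-\gamma([u,v]_L).
\]
Then $d_L(f\gamma)=L^*df\wedge\gamma+f\,d_L\gamma$ and $d_{N-\lambda}=d_N-\lambda d$. If $L$ is a Nijenhuis tensor, then $d_L(L^*\beta)=d\beta(L\cdot,L\cdot)$.

Take first $L=N$ and $\beta=dK$. By (\ref{eq:QBH}), $d_NdH=-\rho^{-1}N^*d\rho\wedge dH$ where $\rho\ne0$. Take next $L=N-\lambda$ and $\beta=\alpha(\lambda)$, so that $L^*\beta=-\Delta(\lambda)dH$. Using (\ref{eq:trace}) we find
\[
d\beta(L\cdot,L\cdot)=\zeta\wedge L^*\beta,\qquad \zeta=-dc_1-\rho^{-1}N^*d\rho .
\]
Thus $d\beta=(L^*)^{-1}\zeta\wedge\beta$ where $L$ is invertible and $\rho\neq0$. If $\rho=\Pi$, then $\zeta=0$ by (\ref{eq:trace}) at $\lambda=0$. The first two claims follow by continuity.

Since all the tensors $N^kP_0$ are skew-symmetric, the fields $N^kX$ span an isotropic distribution. In the cyclic case it is Lagrangian and equals $\bigcap_\lambda\ker\alpha(\lambda)$, so it is integrable. For a vector field $V$ tangent to it we have
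\[
\mathcal L_V\alpha(\lambda)=i_Vd\alpha(\lambda)=g(\lambda)\,\alpha(\lambda).
\]
Evaluation on a vector $E$ with $\alpha_k(E)=\delta_{kn}$ shows that $g$ is a polynomial. The left side has degree at most $n-2$, because $d\alpha_1=0$. Hence $g=0$, and the $\alpha_k$ descend to the leaf space.
\end{proof}

\subsection{The general solution of the QBH equation}

\begin{theorem}\label{th:gen}
Let $N$ be maximal and invertible. Locally, the cyclic solutions of (\ref{eq:QBH}) with $\rho\neq0$ are exactly the following. Take a Veronese web on $B$, with $\alpha_1=dH$ and $\alpha_n=(-1)^{n-1}dK/C$, and a submersion $b:M\to B$ defined by relations
\begin{equation}\label{eq:sep}
\phi(\lambda_i,b)=f_i(\lambda_i,\mu_i),\qquad i=1,\dots,n .
\end{equation}
The solution is $H(b)$, $K(b)$, $\rho=C(b)\,\Pi$.
\end{theorem}

\begin{proof}
Given a cyclic solution, let $b$ be the projection onto the web of Proposition \ref{prop:web}. From $N^*\alpha_n=-c_n\,dH$ and (\ref{eq:QBH}) we obtain $\alpha_n=(-1)^{n-1}(\Pi/\rho)\,dK$. Hence $K$ and $C=\rho/\Pi$ are functions of $b$. By (\ref{eq:alpha}), $\alpha(\lambda_i)$ lies in the $\lambda_i$-eigenspace of $N^*$. The differential of $\phi(\lambda_i,b)$ is a combination of $\alpha(\lambda_i)$ and $d\lambda_i$, so this function depends only on $(\lambda_i,\mu_i)$.

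Conversely, assume (\ref{eq:sep}) and pull the forms $\alpha_k$ back to $M$. Differentiation shows that $\alpha(\lambda_i)$ lies in the $\lambda_i$-eigenspace. The polynomial $(\lambda-N^*)\alpha(\lambda)$ has degree $n$, has leading coefficient $dH$, and vanishes at each $\lambda_i$. So it equals $\Delta(\lambda)dH$, and at $\lambda=0$ this reads $N^*dK=C\,\Pi\,dH$. The solution is cyclic by (\ref{eq:rec}), since the $\alpha_k$ are independent.
\end{proof}

The $f_i$ are arbitrary, apart from open conditions. Indeed, the Jacobian of (\ref{eq:sep}) with respect to $b$ is a Vandermonde determinant up to a nonzero factor, and $b$ is a submersion if $df_i\ne\partial_\lambda\phi\,d\lambda_i$ for all $i$. Where all $\partial f_i/\partial\mu_i\ne0$, Eqs.~(\ref{eq:sep}) give $\mu_i=\mu_i(\lambda_i,b)$, and $\sum_i\int\mu_i\,d\lambda_i$ is a separated complete integral of the Hamilton--Jacobi equation. The choice $\phi=\sum_k\lambda^{n-k}h_k$ returns the Pfaffian solution of \cite{MT}.

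Cyclicity is no real restriction here. It fails exactly where the differential of $H$ in some pair $(\lambda_i,\mu_i)$ vanishes. Near each point of a dense open set, one may discard the pairs on which $H$, and hence $K$, does not depend. What remains, unless $H$ is constant, is a cyclic solution with fewer degrees of freedom; with a single pair, $K$ is a function of $H$.

\medskip\noindent{\bf Remark.}
The non-Pfaffian solutions of \cite{Ra,TM} come from Pfaffian ones by reparametrizing $H$ and $K$, so that $C$ is a function of $H$ and $K$. Theorem \ref{th:gen} gives more. Take distinct positive coordinates $u_j$ on $B$, constants $m_j>0$, and
\[
\alpha(\lambda)=\sum_jm_j\prod_{k\ne j}(\lambda-u_k)\,du_j,\qquad \phi=\sum_jm_j\log|\lambda-u_j| .
\]
Then $H=\sum m_ju_j$, $K=\sum m_j\log u_j$ and $C=1/\prod u_j$. If $n\ge3$ and the $m_j$ are not all equal, these three functions are independent.

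\section{QBH formulations near a Liouville torus}\label{sec:tori}

We now work in action--angle variables. Thus $M=U\times\T^n$, where $U$ is a ball around $0\in\R^n$, and
\[
\omega=\sum_i dI_i\wedge d\theta_i,\qquad P_0\,dI_i=\partial/\partial\theta_i,\qquad H=H(I).
\]
A QBH formulation is called \emph{adapted} if $X,NX,\dots,N^{n-1}X$ span the tangent spaces of the tori. By Lemma \ref{lem:nondeg} below, every cyclic formulation is adapted when $\det H''\ne0$ on a dense set.

\begin{theorem}\label{th:crit}
For an analytic $H(I)$ the following are equivalent.
\begin{itemize}
\item[a)] $X$ has an adapted analytic QBH formulation near the torus $I=0$.
\item[b)] Near $0\in U$ there is an analytic Veronese web with $\alpha_1=dH$ for which $I_1,\dots,I_n$ are harmonic.
\item[c)] $X$ has an adapted analytic QBH formulation near the torus $I=0$, with $\rho$ nowhere zero, and with $N$ maximal and $\lambda_i>0$ at every point.
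\end{itemize}
The equivalence also holds for Pfaffian formulations, with b) replaced by
\begin{itemize}
\item[b$'$)] There are analytic coordinates $h_1=H,h_2,\dots,h_n$ near $0\in U$ in which each $I_i$ has a Hankel Hessian.
\end{itemize}
In that case one can take $K=(-1)^{n-1}h_n$ in c).
\end{theorem}

Clearly c) implies a). The other two implications are proved in the following subsections.

\subsection{The necessary condition}

Suppose that $N$ preserves the tangent spaces of the tori. Then
\[
N^*dI_i=\sum_jF_{ij}(I,\theta)\,dI_j ,
\]
where $F$ is the control matrix of \cite{FP}. If a vector on $M$ projects to $u\in TU$, its image under $N$ projects to $Fu$.

The contraction of the closed form $\omega(N^k\cdot,\cdot)$ with $\partial/\partial\theta_i$ is $-N^{*k}dI_i$. Hence $d(N^{*k}dI_i)$ is a Lie derivative along $\partial/\partial\theta_i$, and its average over the angles is zero. Denoting this average by a bar, we obtain maps $Y^{(k)}:U\to\R^n$ with
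\begin{equation}\label{eq:Y}
\overline{F^k}=\partial Y^{(k)}/\partial I,\qquad Y^{(0)}=I .
\end{equation}

Assume a). By Proposition \ref{prop:web} the $\alpha_k$ define a Veronese web on $U$. By (\ref{eq:rec}), $N$ preserves the tangent spaces of the tori and $FE_{k+1}=E_k$. Thus $F|_D=J$ does not depend on the angles, and $dI_i\circ J=dY_i^{(1)}|_D$. This proves b). In the Pfaffian case $\alpha_k=dh_k$, and (\ref{eq:Hankel}) gives b$'$).

\subsection{Harmonic functions as action integrals}

For the converse we must realize a given harmonic function as the action of a family of closed curves on a symplectic surface. The idea is that of the twistor contour integrals \cite{Pe,DM}. The additional difficulty is that the curves must be real, and the spectral parameter must be a function without critical points on the surface.

Consider an analytic web near $0\in\R^n$, and extend it to complex arguments. Leaves are always local leaves in a small ball. All parameters range over compact sets, so the constructions below are holomorphic when $b$, $s$ and $\sigma$ are small.

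Since $\alpha(\lambda)(E_n)=1$, for $|\lambda|\le3n+3$ we can define $\phi(\lambda,b)$ by requiring that the leaf of $\mathcal F_\lambda$ through $b$ contain the point $\phi(\lambda,b)E_n(0)$. This function is real for real arguments, and
\[
\phi(\lambda,0)=0,\qquad d_b\phi(\lambda,0)=\alpha(\lambda)|_0 .
\]

\begin{proposition}\label{prop:period}
Let $\kappa\in\{3,6,\dots,3n\}$. On a thin annulus $\Sigma=\{(t,\sigma):t\in\R/2\pi\mathbb Z,\ |\sigma|<\varepsilon\}$ there is an analytic function
\[
\Lambda=a(\sigma)+e(\sigma)\cos t,\qquad a(0)=\kappa,\quad e(0)=1,
\]
without critical points, and there is a nonempty open cone $\mathcal C\subset T_0^*\R^n$, with the following property. Let $G$ be analytic and harmonic, with $dG(0)\in\mathcal C$. Then, after shrinking $\varepsilon$, there is an analytic one-form $\vartheta$ on $\Sigma$ such that $d\vartheta$ is nowhere zero and
\begin{equation}\label{eq:period}
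G(b)=\frac1{2\pi}\oint_{C_b}\vartheta,\qquad C_b=\{\sigma=\phi(\Lambda,b)\}\subset\Sigma ,
\end{equation}
for all small real $b$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of complex discs.} For $|z|\le2$ and small complex $s$ put
\[
\lambda(z)=\kappa+\tfrac12(z+z^{-1}),\qquad\Lambda(z,s)=\lambda(z)+s .
\]
The one-form $\beta(z,s)=z^{n-1}\alpha(\Lambda(z,s))$ is polynomial in $(z,s)$ and nowhere zero. It defines $\mathcal F_{\Lambda}$, also at $z=0$, where $\Lambda=\infty$. The coefficients of $\alpha_1$ and $\alpha_n$ in $\beta(z,0)$ are the coprime real polynomials $(z\lambda(z))^{n-1}$ and $z^{n-1}$. Hence there is a real polynomial vector $\ell(z)$ with
\begin{equation}\label{eq:Bezout}
\beta(z,0)|_0\big(\ell(z)\big)=1 .
\end{equation}

We claim that for small $b$ there is a unique small $s=S(z,b)$ such that $b$ and $s\ell(z)$ lie on the same leaf of $\mathcal F_{\Lambda(z,s)}$, and that $S$ is holomorphic. Locally in $z$, choose a submersive first integral $\chi(z,s;\cdot)$ of $\beta(z,s)$ that vanishes at the origin. The equation to be solved is $\chi(z,s;s\ell(z))-\chi(z,s;b)=0$. Its $s$-derivative at $s=0$, $b=0$ is nonzero by (\ref{eq:Bezout}), so the implicit function theorem applies.

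\emph{Step 2: a residue formula.} Let $G$ be any analytic harmonic function. By Lemma \ref{lem:harm} we may define, by integration within leaves,
\[
\psi(\lambda,b)=\int_{\phi(\lambda,b)E_n(0)}^{b}\eta_\lambda,\qquad
\Psi(z,b)=\int_{S\ell(z)}^{b}\eta_{\Lambda(z,S)},\qquad S=S(z,b).
\]
Fix $b$ and regard $\Lambda=\Lambda(z,S(z,b))$ as a function on $|z|\le1$. Its only singularity is a simple pole at $z=0$. The relation
\[
-\lambda\,\eta_\lambda(u-\lambda^{-1}Ju)=dG(u)
\]
shows that $-\lambda\eta_\lambda$ is holomorphic at $\lambda=\infty$, with value $dG|_D$. So $\Psi\,d\Lambda=\Lambda\Psi\,d\Lambda/\Lambda$ is holomorphic for $z\ne0$, and its residue at $0$ is
\[
G(b)-G\big(S(0,b)\ell(0)\big).
\]
The subtracted term is the residue of $G(S\ell(z))\,dz/z$.

On $|z|=1$ we have $\Psi=\psi(\Lambda,b)-\psi(\Lambda,S\ell(z))$. The integral of $\psi(\Lambda,b)\,d\Lambda$ over this circle vanishes, since $\psi(\cdot,b)$ is holomorphic in a disc. Therefore
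\begin{equation}\label{eq:res}
G(b)=\frac1{2\pi\ii}\oint_{|z|=1,\ s=S(z,b)}\tau_G,\qquad
\tau_G=G(s\ell(z))\frac{dz}{z}-\psi\big(\Lambda,s\ell(z)\big)\,d\Lambda .
\end{equation}
Here $\tau_G$ is a holomorphic one-form in $(z,s)$ near the circle $\{|z|=1,\ s=0\}$, and it does not depend on $b$.

\emph{Step 3: the real annulus.} Near that circle put $\sigma=\phi(\Lambda(z,s),s\ell(z))$. By (\ref{eq:Bezout}), $\sigma=sz^{1-n}+O(s^2)$. So $(z,\sigma)$ are coordinates, and
\[
\Lambda=\lambda(z)+\sigma z^{n-1}+O(\sigma^2).
\]
This function commutes with complex conjugation of $(z,\sigma)$. For small $\sigma$ it has nondegenerate critical points $z_\pm(\sigma)$ near $\pm1$. Write the critical values as
\begin{equation}\label{eq:crit}
a(\sigma)\pm e(\sigma)=\kappa\pm1+(\pm1)^{n-1}\sigma+O(\sigma^2).
\end{equation}
They are real for real $\sigma$. We have
\[
(\Lambda-a)^2-e^2=(z-z_+)^2(z-z_-)^2q(z,\sigma),
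\]
with $q$ holomorphic and $q(z,0)=1/(4z^2)$. So the left side has a holomorphic square root $y$ that equals $(z-z^{-1})/2$ at $\sigma=0$. The function $w=(\Lambda-a+y)/e$ equals $z$ at $\sigma=0$. Hence $(w,\sigma)$ are coordinates, and
\[
\Lambda=a+\tfrac12\,e\,(w+w^{-1}).
\]

Let $\Sigma$ be the real surface $w=\exp(\ii t)$, $\sigma\in\R$. On it $\Lambda=a+e\cos t$. By (\ref{eq:crit}), $\partial\Lambda/\partial\sigma\ne0$ at $\sigma=0$, $t=0,\pi$, so $d\Lambda\ne0$ for small $\varepsilon$.

The complex curve $s=S(z,b)$ is given near the circle by $\sigma=\phi(\Lambda,b)$, and is a graph over an annulus in the $w$-plane. For real $b$ and $|w|=1$ the solution $\sigma$ is real, by uniqueness. By Cauchy's theorem we may move the contour in (\ref{eq:res}) to this loop, which is $C_b$. Thus, for real-valued $G$ and real $b$,
\begin{equation}\label{eq:real}
G(b)=\frac1{2\pi}\oint_{C_b}\mathrm{Im}\,\tau_G .
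\end{equation}

\emph{Step 4: nondegeneracy.} For a real polynomial $m$ put
\[
G_m(b)=\frac1{2\pi}\oint_{C_b}\sigma\,m(\cos t)\,dt .
\]
This function is harmonic. To see it, note that the integrand extends holomorphically. Near a circle $|w|=r$, $\sigma=0$, with $r$ slightly larger than $1$, the functions $(\Lambda,\sigma)$ are coordinates, and $\Lambda$ maps the circle onto an ellipse $\Gamma$. There the integrand equals $g(\Lambda,\sigma)\,d\Lambda$ plus an exact form, as one sees by integrating its $d\sigma$-coefficient from $\sigma=0$. Moving the contour gives
\[
G_m(b)=\frac1{2\pi}\oint_\Gamma g\big(\lambda,\phi(\lambda,b)\big)\,d\lambda ,
\]
which is harmonic by Lemma \ref{lem:harm}.

Moreover, $G_m(0)=0$ and
\[
dG_m(0)=\frac1{2\pi}\int_0^{2\pi}\alpha(\kappa+\cos t)|_0\;m(\cos t)\,dt .
\]
On polynomials of degree less than $n$, the map $m\mapsto dG_m(0)$ is an isomorphism onto $T_0^*\R^n$, because the moment matrix of the functions $(\kappa+\cos t)^k$ is positive definite. Let $\mathcal C$ be the image of the polynomials that are positive on $[-1,1]$.

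Now let $dG(0)=dG_m(0)\in\mathcal C$. The harmonic function $R=G-G(0)-G_m$ is $O(|b|^2)$. So is the corresponding $\psi$, and therefore $\tau_R=O(\sigma^2)$. Put
\[
\vartheta=\big(G(0)+\sigma\,m(\cos t)\big)\,dt+\mathrm{Im}\,\tau_R .
\]
Then (\ref{eq:period}) follows from (\ref{eq:real}) applied to $R$. On $\sigma=0$ we have $d\vartheta=m(\cos t)\,d\sigma\wedge dt\ne0$.
\end{proof}

\subsection{Construction of the second Poisson tensor}

Assume b), and identify the point $b$ of the web with the vector of actions $I$. Apply Proposition \ref{prop:period} with $\kappa=3i$, for $i=1,\dots,n$, to obtain $\Sigma_i$, $\Lambda_i$ and $\mathcal C_i$.

The cones are open, so there is a nonsingular integer matrix $Q$ whose $i$-th row, regarded as a covector, lies in $\mathcal C_i$. Let $G_i$ be the components of $G=QI/|\det Q|$. They are harmonic and $dG_i(0)\in\mathcal C_i$, so they have representations (\ref{eq:period}) with forms $\vartheta_i$.

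On $M'=\Sigma_1\times\dots\times\Sigma_n$ let $P^{(i)}$ be the Poisson tensor of the area form $d\vartheta_i$, and put
\[
P_0'=\sum_iP^{(i)},\qquad P_1'=\sum_i\Lambda_iP^{(i)} .
\]
These tensors are compatible, since every bivector on a surface is Poisson. The eigenvalues $\Lambda_i$ stay close to the disjoint intervals $[3i-1,3i+1]$ and have no critical points. So the Nijenhuis tensor is maximal, with positive eigenvalues.

The equations $\phi(\Lambda_i,b)=\sigma_i$ define an analytic submersion $b:M'\to U$ near the torus $\sigma_1=\dots=\sigma_n=0$. They have the form (\ref{eq:sep}). By Theorem \ref{th:gen}, $H(b)$ has a cyclic QBH formulation on $M'$, with $\rho=C\,\Pi$ nowhere zero. Under b$'$) we use the web $\alpha_k=dh_k$ and $K=(-1)^{n-1}h_n$, so that $C=1$.

The fibres of $b$ are the Lagrangian tori $C_{1,b}\times\dots\times C_{n,b}$. By (\ref{eq:period}) their actions are the $G_i(b)$. The Liouville--Arnold theorem then provides analytic angles $\theta'$ with $\sum d\vartheta_i=\sum dG_i\wedge d\theta_i'$.

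Finally, $I=\widetilde QG$ with the integer matrix $\widetilde Q=|\det Q|\,Q^{-1}$. Hence
\[
(I,\theta)\longmapsto(G,\theta')=(\widetilde Q^{-1}I,\ \widetilde Q^{T}\theta)
\]
is a finite symplectic covering of a neighbourhood of the central torus of $M'$, and it satisfies $b=I$. The pull-back of $P_1'$ gives c). This completes the proof of Theorem \ref{th:crit}.\qed

\section{Dependence on the number of degrees of freedom}\label{sec:app}

\subsection{Two degrees of freedom}

\begin{theorem}\label{th:two}
Let $H,K$ be analytic functions in involution on an analytic symplectic four-manifold. Let $T$ be a compact connected component of a common level set, with $dH\wedge dK\ne0$ on $T$. In a neighbourhood of $T$ there is an analytic Poisson tensor $P_1$, compatible with $P_0$, such that $N$ is everywhere maximal and invertible and
\[
P_0\,dH=\frac1{\lambda_1\lambda_2}\,P_1\,dK .
\]
In Darboux--Nijenhuis coordinates, $\lambda_iH-K=f_i(\lambda_i,\mu_i)$ for $i=1,2$.
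\end{theorem}

\begin{proof}
Pass to analytic action--angle variables and take $h_1=H$, $h_2=-K$. Every symmetric $2\times2$ matrix is a Hankel matrix, so Theorem \ref{th:crit} applies. The last statement is (\ref{eq:sep}) with $\phi=\lambda h_1+h_2$.
\end{proof}

No condition is imposed on the frequencies, or on the form of $H$ and $K$.

\medskip\noindent{\bf Remark.}
Analyticity cannot be replaced by smoothness. Let $H=\varphi(I_1-I_2^2)$ and $K=I_2$, where $\varphi$ is smooth, $\varphi'\varphi''\ne0$, and $\varphi$ is not analytic at $0$. Suppose that this pair has a smooth Pfaffian formulation near $I=0$, with any $N$.

By (\ref{eq:rec}), $\alpha_2=-dK$, so the formulation is adapted. In the coordinates $h_1=H$, $h_2=-K$ we have $F\partial_2=\partial_1$. Then (\ref{eq:Y}) gives $\partial_1Y^{(k)}=\partial_2Y^{(k+1)}$. Putting $g=\varphi^{-1}$, so that $I_1=g(h_1)+h_2^2$, we obtain
\[
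g^{(k+1)}(h_1)=\partial_2^k\big(\partial_1Y_1^{(k)}\big),\qquad|\partial_1Y_1^{(k)}|\le c^{k+1},
\]
on a small square of side $\delta$, with $c$ independent of $k$. The $k$-th finite difference in $h_2$, with step $\delta/k$, yields $|g^{(k+1)}|\le(2k/\delta)^kc^{k+1}$. Thus $g$ is analytic, a contradiction.

\subsection{Three or more degrees of freedom}

In this subsection the data are only assumed smooth, and nothing is assumed about the spectrum of $N$ or about cyclicity. Primes denote derivatives with respect to the actions, and $D=\ker dH\subset TU$.

\begin{lemma}\label{lem:nondeg}
Let $\det H''\ne0$ on a dense subset of $U$, and let $X$ have a QBH formulation on $U\times\T^n$. Then $K=K(I)$, and $N$ preserves the tangent spaces of the tori. Put $Y=Y^{(1)}$ and $A=\partial Y/\partial I$. Where $dH\ne0$ we have $F|_D=A|_D$, and
\begin{equation}\label{eq:PDE}
f''(Au,v)=f''(u,Av)\qquad\text{for }u,v\in D,\quad f\in\{H,Y_1,\dots,Y_n\}.
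\end{equation}
\end{lemma}

\begin{proof}
Nonresonant tori are dense, so every integral of $X$ is a function of $I$. This applies to $K$. With $\{f,g\}_1=\langle df,P_1dg\rangle$, the Jacobi identity gives
\[
\rho X\{f,g\}_1=\{\rho Xf,g\}_1+\{f,\rho Xg\}_1 .
\]
Hence $W_{ij}=\{I_i,I_j\}_1$ is a function of $I$. Put $F_{ij}=\{\theta_j,I_i\}_1$. Since $X\theta_j=\partial_jH$,
\[
\rho\,XF_{ij}=\rho\sum_l(\partial_j\partial_lH)\,W_{li}+(\partial_jH)\,\{\rho,I_i\}_1 .
\]
For a vector field $v(I)$ in $D$ this gives $X(Fv)=W^TH''v$. The left side has zero average, so $W^TH''v=0$. Thus $W$ has rank at most one on a dense set. Being skew-symmetric, it vanishes. So $N$ preserves the tangent spaces of the tori, with control matrix $F$. Moreover $X(Fv)=0$, whence $Fv=\overline Fv=Av$.

Lift two sections $u,v$ of $D$ to $M$ with zero angular components. By (\ref{eq:QBH}), $Nu$ and $Nv$ annihilate $K$. Therefore
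\[
\rho\,dH([u,v]_N)=dK([Nu,Nv])=0 .
\]
The fields $Nu$, $Nv$ and $[u,v]_N$ project to $Au$, $Av$ and $[u,v]_A$. It follows that $[u,v]_A\in D$, and then that $[Au,Av]=A[u,v]_A$.

Let $\nabla$ be the flat connection of the action variables. Since $\nabla A=Y''$ is symmetric, $[u,v]_A=\nabla_{Au}v-\nabla_{Av}u$. Consequently
\begin{align*}
dH([u,v]_A)&=H''(u,Av)-H''(Au,v),\\
[Au,Av]-A[u,v]_A&=Y''(Au,v)-Y''(u,Av).
\end{align*}
Both left sides vanish, which proves (\ref{eq:PDE}).
\end{proof}

We now count jets, as Boualem and Brouzet \cite{BB} did for bi-Hamiltonian formulations with $n$ distinct eigenvalues. The system (\ref{eq:PDE}) allows us to treat all factors and all Jordan types at once.

\begin{theorem}\label{th:three}
Let $n\ge3$ and $k=2n(n+1)$. In the space of $k$-jets at a point of functions on $\R^n$ there is a real algebraic set $Z$, of codimension greater than $n$, with the following property. Suppose that the $k$-jet of $H$ lies outside $Z$ at every point of $U$. Then for every QBH formulation near a Liouville torus, at every point where $X\ne0$:
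\begin{itemize}
\item[i)] $X$ is an eigenvector of $N$;
\item[ii)] $N$ has an eigenvalue of multiplicity at least $2n-2$, so it is not maximal;
\item[iii)] $dH\wedge dK=0$ if $P_1$ is invertible.
\end{itemize}
The hypothesis holds on an open dense subset of $C^\infty(U)$ in the Whitney topology. It also holds for every polynomial of degree $k$ whose coefficients are algebraically independent over $\mathbb Q$.
\end{theorem}

\begin{proof}
Consider a system for at most $n+1$ functions, one of which is $H$, in linear coordinates $x_1,\dots,x_n$. Suppose that for each unknown $f$ it expresses $\partial_1^2f$ as a rational function, over $\mathbb Q$, of the first derivatives of the unknowns and of their second derivatives other than $\partial_1^2$. We call such a system \emph{normal} at a point where its denominators do not vanish.

By differentiation and induction, the $k$-jet of a solution at that point is a rational function of those derivatives of order at most $k$ that contain $\partial_1$ at most once. Their number is at most $2(n+1)p$, where $p=\binom{k+n-1}{n-1}$. The choice of linear coordinates adds $n^2$ parameters. The space of $k$-jets of $H$ has dimension $\binom{k+n}{n}=(2n+3)p$. So the jets of $H$ obtained in this way lie in an algebraic set, defined over $\mathbb Q$, of codimension at least
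\[
p-n^2\ge k+1-n^2>n .
\]
Let $Z$ be the union of these sets for the following finitely many systems.

\emph{The degenerate Hessian.} Suppose that $\det H''=0$ on an open set. On a smaller open set $H''$ has constant rank $r<n$. Choose linear coordinates in which, at some point, the principal minor with indices $2,\dots,r+1$ is nonzero (the empty minor is $1$). The vanishing of the principal minor with indices $1,\dots,r+1$ is then a normal equation for $H$.

\emph{The system (\ref{eq:PDE}).} Suppose that (\ref{eq:PDE}) holds, and that at some point with $dH\ne0$ there is $v\in D$ with $Av\notin\R v$. Since $\dim D\ge2$, there is a covector $\xi$ with
\[
\xi(v)=0,\qquad\xi(Av)\ne0,\qquad\xi|_D\ne0 .
\]
Choose linear coordinates with $dx_1=\xi$ and $\partial_2=v$, such that $\partial_1\in D$ and $\partial_nH\ne0$ at the point. Transform $Y$ by the same linear map, so that $A=\partial Y/\partial x$. Apply (\ref{eq:PDE}) to the fields
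\[
\partial_1-\frac{\partial_1H}{\partial_nH}\,\partial_n,\qquad
\partial_2-\frac{\partial_2H}{\partial_nH}\,\partial_n .
\]
For each $f$, the equation contains no second derivatives of the other unknowns, and the coefficient of $\partial_1^2f$ at the point is $-\xi(Av)\ne0$. So we have a normal system for $(H,Y)$.

Now let the jets of $H$ avoid $Z$. By the first case, Lemma \ref{lem:nondeg} applies. By the second, every vector of $D$ is an eigenvector of $A$. Thus $Fv=\nu v$ for all $v\in D$, with one scalar $\nu$ at each point.

Since $F$ preserves $D$, the form $dH$ is an eigenform of $N^*$, which gives i). Since the tori are Lagrangian and $N$ is self-adjoint for $\omega$, we have $\det(\lambda-N)=\det(\lambda-F)^2$, which gives ii). Finally (\ref{eq:QBH}) gives $\nu\,dK|_D=0$, and iii) follows.

Avoiding $Z$ is an open condition, because $Z$ is closed. It is dense by Thom's transversality theorem, because $Z$ is a finite union of manifolds of codimension greater than $n$. If a polynomial of degree $k$ has its jet in $Z$ at some point, its coefficients are polynomials over $\mathbb Q$ in that jet and that point. They then generate a field of transcendence degree at most $\dim Z+n<\binom{k+n}{n}$, so they are algebraically dependent.
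\end{proof}

\noindent{\bf Remark.}
The multiplicity in ii) is optimal. Where $\partial_1H\ne0$, the function $\tau=\theta_1/\partial_1H$ is conjugate to $H$ near the hypersurface $\theta_1=0$. Multiply the $(\tau,H)$-block of $P_0$ by $1+\chi(\tau)$, where $\chi$ is a small bump function supported near $0$. This gives a QBH formulation with $K=H$ and $\rho=1+\chi$, in which $N$ has two distinct eigenvalues where $\chi\neq0$.

\section{Concluding remarks}

Theorems \ref{th:two} and \ref{th:three} show that the examples of \cite{TM} are of two different kinds. For two degrees of freedom, the existence of a Pfaffian formulation near a regular torus is a consequence of analyticity and integrability alone. For $n\ge3$, as on the ellipsoid, it is exceptional, and Theorem \ref{th:crit} identifies what is special: the Hankel equations (\ref{eq:Hankel}) for the actions.

Our construction is confined to a neighbourhood of one torus and starts from the action variables. It does not produce global tensors that are explicit in the physical coordinates, as those of \cite{TM} are. One smooth question also remains open. We have shown that Theorem \ref{th:two} fails for some smooth pairs $(H,K)$, but we do not know whether every smooth nondegenerate $H(I_1,I_2)$ becomes Pfaffian for a suitable choice of $K$.

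\end{document}
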